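\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,mathtools,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\lk}{lk}

\begin{document}
\title{Rainbow independent sets in graphs with bounded maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph with maximum degree at most $\Delta$, and let $f_G(n)$ be the least number of independent sets of size $n$ in $G$ that forces a rainbow independent set of size $n$. Kim and Lew proved that $f_G(n)\le\lfloor(\frac{\Delta}{2}+1)(n-1)\rfloor+1$ when $G$ is claw-free. We improve this to $\lceil\frac{\Delta+1}{2}\rceil(n-1)+1$, which is optimal for all $\Delta$ and $n$, and we extend the bound to fork-free graphs.

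Aharoni, Briggs, Kim and Kim conjectured that the latter bound holds for all graphs. We disprove their conjecture for every $\Delta\ge 11$. For large $n$ one may need more than $(\Delta-9)n$ sets, while $\Delta(n-1)+1$ sets are known to suffice.
\end{abstract}

\section{Introduction}

Let $\mathcal F=(A_1,\ldots,A_t)$ be a family of finite sets, in which repetitions are allowed. A set $R$ is \emph{rainbow} for $\mathcal F$ if there is an injection $\iota:R\to[t]$ such that $x\in A_{\iota(x)}$ for all $x\in R$.

For a graph $G$ and an integer $n\ge1$, we write $f_G(n)$ for the least $t$ with the following property: for any $t$ independent sets of size $n$ in $G$, some independent set of size $n$ is rainbow for them. For a class $\mathcal G$ of graphs, we put $f_{\mathcal G}(n)=\sup_{G\in\mathcal G}f_G(n)$. The class of graphs whose degrees are all at most $\Delta$, where $\Delta\geq 1$, is denoted by $\mathcal D(\Delta)$.

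These parameters were introduced by Aharoni, Briggs, Kim and Kim \cite{ABKK} as an extension of the rainbow matching problem. They proved that
\begin{equation}\label{eq:known}
\left\lceil\frac{\Delta+1}{2}\right\rceil(n-1)+1\le f_{\mathcal D(\Delta)}(n)\le\Delta(n-1)+1,
\end{equation}
and they expected the lower bound to be the truth:

\begin{conjecture}[Aharoni, Briggs, Kim, Kim \cite{ABKK}]\label{conj:abkk}
For all $\Delta,n\ge1$,
\[
f_{\mathcal D(\Delta)}(n)=\left\lceil\frac{\Delta+1}{2}\right\rceil(n-1)+1.
\]
\end{conjecture}

The cases $\Delta\le2$ and $n\le3$ were settled in \cite{ABKK}. Kim and Lew \cite{KL} studied the problem through the simplicial complex $I_n(G)$, whose faces are the vertex sets containing no independent set of size $n$. The colorful Helly theorem of Kalai and Meshulam \cite{KM} gives
\begin{equation}\label{eq:helly}
f_G(n)\le C(I_n(G))+1,
\end{equation}
where $C$ denotes the collapsibility number (see \cite[Prop.~1.2]{KL}). By applying the same Helly theorem to links in $I_n(G)$, they obtained:

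\begin{theorem}[Kim and Lew {\cite[Thm.~1.9]{KL}}]\label{thm:KL}
If $G\in\mathcal D(\Delta)$ is claw-free and $n\ge1$, then
\[
f_G(n)\le\left\lfloor\left(\frac{\Delta}{2}+1\right)(n-1)\right\rfloor+1.
\]
\end{theorem}

For even $\Delta$ this agrees with the conjectured value. For odd $\Delta$ it is larger by $\lfloor(n-1)/2\rfloor$, and that case was left open in \cite{KL}. Subsequent work has treated cycles and graphs of maximum degree two \cite{LL,MHGLY}, and the finiteness of $f_{\mathcal G}(n)$ for dense classes \cite{KKK}. We know of no earlier improvement of \eqref{eq:known} or of Theorem~\ref{thm:KL} for general $\Delta$ and $n$.

The \emph{fork} is the tree obtained from the claw $K_{1,3}$ by subdividing one edge. Every claw-free graph is fork-free. Our main result is the following:

\begin{theorem}\label{thm:main}
Let $G\in\mathcal D(\Delta)$ be fork-free, and let $n\ge1$. Then,
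\[
f_G(n)\le\left\lceil\frac{\Delta+1}{2}\right\rceil(n-1)+1.
\]
For every $\Delta$ and $n$, equality is attained by a claw-free graph.
\end{theorem}

In particular, Conjecture~\ref{conj:abkk} is true for claw-free graphs of every degree. The proof uses augmenting paths and Hall's theorem in place of topology.

Some restriction on $G$ is necessary. For general graphs it is the upper bound in \eqref{eq:known} that is close to the truth:

\begin{theorem}\label{thm:counter}
Let $\Delta\ge11$. There is a constant $c_\Delta$ such that, for all $n\ge1$,
\[
f_{\mathcal D(\Delta)}(n)\ge\gamma_\Delta\, n-c_\Delta,
\qquad\text{where}\quad
\gamma_\Delta=\frac{(\Delta-1)(\Delta+4)}{\Delta+12}.
\]
\end{theorem}

We have $\gamma_\Delta=\Delta-9+\frac{104}{\Delta+12}$. Moreover, $\gamma_\Delta>\frac\Delta2+1$ is equivalent to $\Delta^2-8\Delta-32>0$, which holds for $\Delta\ge11$. So Conjecture~\ref{conj:abkk} fails for each $\Delta\ge11$ and all sufficiently large $n$.

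A second construction shows that the claw in Theorem~\ref{thm:KL} cannot be replaced even by the next star:

\begin{theorem}\label{thm:star}
Let $\Delta,n\ge1$. There is a $K_{1,4}$-free graph $G\in\mathcal D(\Delta)$ with
\[
f_G(n)\ge\left(1-18n^{-1/2}-18\Delta^{-1/4}\right)\Delta n.
\]
\end{theorem}

Together with \eqref{eq:known}, this gives $f_{\mathcal D(\Delta)}(n)=(1-o(1))\Delta n$ whenever $\Delta$ and $n$ both tend to infinity.

Section~\ref{sec:prelim} fixes notation and collects the facts we need on Hall's theorem and on fork-free graphs. In Section~\ref{sec:paths} we prove a rainbow result for paths in a bipartite graph, from which the upper bound in Theorem~\ref{thm:main} is derived in Section~\ref{sec:fork}. Section~\ref{sec:lower} is devoted to constructions: the extremal examples for Theorem~\ref{thm:main}, the proofs of Theorems~\ref{thm:counter} and~\ref{thm:star}, and their consequences for the complexes $I_n(G)$. We close with some questions in Section~\ref{sec:open}.

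\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple. We write $N_G(v)$ for the set of neighbors of a vertex $v$, $N_G(X)$ for the union of the sets $N_G(v)$ over $v\in X$, and $G[X]$ for the subgraph induced by $X$. A graph is \emph{$F$-free} if it has no induced copy of $F$.

\subsection{Systems of distinct representatives}

Suppose that a finite set $S(x)$ is attached to each element $x$ of a finite set $Z$. For $Y\subset Z$, we write $S(Y)=\bigcup_{x\in Y}S(x)$.

\begin{theorem}[Hall \cite{Hall}]\label{thm:hall}
There is an injection $\psi$ on $Z$ with $\psi(x)\in S(x)$ for all $x\in Z$ if and only if $|S(Y)|\ge|Y|$ for all $Y\subset Z$.
\end{theorem}

\begin{lemma}\label{lem:two}
Let $Z_0$ be a non-empty finite set, and attach a non-empty finite set $S(x)$ to each $x\in Z_0$. Assume that $|Z_0|\ge2|S(Z_0)|$. Then, there are a non-empty set $Z\subset Z_0$ and a map $\psi:Z\to S(Z)$ such that $\psi(x)\in S(x)$ for all $x\in Z$, and $\psi$ takes each value in $S(Z)$ exactly twice.
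\end{lemma}

\begin{proof}
Let $Z\subset Z_0$ be minimal among the non-empty sets satisfying $|Z|\ge2|S(Z)|$. Then $|Z|\ge2$, and for any $x\in Z$ minimality gives
\[
|Z|-1<2|S(Z\setminus\{x\})|\le2|S(Z)|.
\]
Hence $|Z|=2|S(Z)|$, and $|Y|\le2|S(Y)|$ for every $Y\subset Z$. Replace each element of $S(Z)$ by two copies and apply Theorem~\ref{thm:hall}. The resulting injection is a bijection, and it defines $\psi$.
\end{proof}

\subsection{Fork-free graphs}

Let $H$ be a bipartite graph. We write $(c;u,u';v,w)$ for five distinct vertices such that $c$ is adjacent to $u,u',v$, and $v$ is adjacent to $w$. These vertices induce a fork exactly when $w$ is adjacent to neither $u$ nor $u'$.

The next lemma is due to Alekseev. We give a proof to keep the paper self-contained.

\begin{lemma}[Alekseev \cite{Alekseev}]\label{lem:alekseev}
Let $H$ be a connected fork-free bipartite graph with a vertex of degree at least $3$. Then, every vertex of $H$ has at most one non-neighbor on the opposite side.
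\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the sides of $H$, let $v\in X$ have degree at least $3$, and put $N=N_H(v)$.

Let $w$ be at distance two from $v$, and let $u\in N$ be a neighbor of $w$. If $w$ had two non-neighbors $u',u''\in N$, then $(v;u',u'';u,w)$ would be an induced fork. So $w$ has at most one non-neighbor in $N$, and hence at least two neighbors in $N$. No vertex $v'$ is at distance four from $v$. Indeed, if $v,u,w,z,v'$ were a shortest path, and $u'\ne u$ another neighbor of $w$ in $N$, then $(w;u,u';z,v')$ would be an induced fork. Thus every vertex of $X$ has at most one non-neighbor in $N$. In particular, any two vertices of $X$ have a common neighbor in $N$.

Now let $z\in Y\setminus N$, and let $w$ be a neighbor of $z$. If some $x\in X\setminus\{v\}$ were not adjacent to $z$, then a common neighbor $u\in N$ of $w$ and $x$ would give the induced fork $(u;v,x;w,z)$. So $z$ is adjacent to all of $X\setminus\{v\}$. If there were a second vertex $z'\in Y\setminus N$, then a neighbor $u\in N$ of $w$ would give the induced fork $(w;z,z';u,v)$. Therefore, each vertex of $X$ has at most one non-neighbor in $Y$.

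If $Y$ contains a vertex of degree at least $3$, we are done by symmetry. Otherwise, fix three vertices of $N$. They send at most three edges to $X\setminus\{v\}$, and each vertex of $X\setminus\{v\}$ receives at least two of these edges. Hence $|X|\le2$, and since $H$ is connected, each vertex of $Y$ has at most one non-neighbor in $X$.
\end{proof}

\section{Rainbow paths in bipartite graphs}\label{sec:paths}

Let $H$ be a bipartite graph with sides $A$ and $W$. We call a non-empty set $J\subset W$ \emph{traceable} if $H$ contains a path with vertex set $J\cup N_H(J)$ and with both ends in $J$. The path need not be induced, and it may consist of a single vertex. For a traceable set $J$ we have $|N_H(J)|=|J|-1$, and each vertex of $N_H(J)$ has at least two neighbors in $J$.

The following proposition is the main step towards Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:paths}
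Let $H$ be a bipartite graph with sides $A$ and $W$, and let $J_1,\ldots,J_s\subset W$ be traceable sets, not necessarily distinct. If
\[
s>\sum_{a\in A}\left\lfloor\frac{\deg_H(a)}{2}\right\rfloor,
\]
then one of the sets $J_i$ is rainbow for $(J_1,\ldots,J_s)$.
\end{proposition}

The idea is to charge two edges of $H$ to each index $i$. Whenever an odd number of edges has been charged at a vertex of $A$, another edge at that vertex is reserved and is never charged. This accounts for the rounding at each vertex.

\begin{proof}
Assume that no $J_i$ is rainbow. For $x\in W$, let $S(x)=\{i\in[s]:\,x\in J_i\}$. For an edge $e=ax$ with $a\in A$ and $x\in W$, let $S(e)=S(x)$.

Call a triple $(T,U,R)$ \emph{admissible} if $T\subset[s]$, $U$ and $R$ are disjoint sets of edges of $H$, and the following hold:
\begin{enumerate}[label=(\roman*)]
\item $|U|=2|T|$ and $S(U)\subset T$.
\item There is a map $\varphi:R\to T$, taking no value more than twice, such that $\varphi(e)\in S(e)$ for all $e\in R$.
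\item Every vertex of $A$ that is incident with an odd number of edges of $U$ is incident with an edge of $R$.
\end{enumerate}
The triple $(\emptyset,\emptyset,\emptyset)$ is admissible. Choose an admissible triple with $|T|$ as large as possible. We will show that $T=[s]$.

Suppose that $i\in[s]\setminus T$. Since $J_i$ is not rainbow, Theorem~\ref{thm:hall} gives a set $X\subset J_i$ with $|S(X)|\le|X|-1$. Note that $X\neq\emptyset$, so $i\in S(X)$. Let $Q$ be a path showing that $J_i$ is traceable, and let $F$ be the set of edges of $Q$ having an endpoint in $X$. Each vertex of $X$ lies on two edges of $Q$, unless it is an end of $Q$. Therefore,
\[
|F|\ge2|X|-2\ge2|S(X)|.
\]
We have $i\in S(e)$ for every $e\in F$, so $F\cap U=\emptyset$ by (i). The map $\varphi$ sends $F\cap R$ into $S(X)\cap T$, so $|F\cap R|\le2|S(X)\cap T|$ by (ii). Hence the set $Z_0=F\setminus R$ satisfies
\[
|Z_0|\ge2|S(X)\setminus T|\ge2|S(Z_0)\setminus T|.
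\]
It is non-empty, because $i\in S(X)\setminus T$.

Apply Lemma~\ref{lem:two} to $Z_0$ and the sets $S(e)\setminus T$, all of which contain $i$. We obtain a non-empty set $Z\subset Z_0$ and a map $\psi$ from $Z$ to $T'=S(Z)\setminus T$, such that $\psi(e)\in S(e)$ for all $e\in Z$ and each value in $T'$ is taken exactly twice. In particular, $|Z|=2|T'|>0$, and $Z$ is disjoint from $U\cup R$.

Since $Z$ lies on a path, each vertex of $A$ is incident with at most two edges of $Z$. Let $a\in A$ be incident with exactly one edge $e_a=ax$ of $Z$, and let $j=\psi(e_a)$. Then $x\in J_j$, so $a\in N_H(J_j)$. As $J_j$ is traceable, $a$ has a neighbor $x'\in J_j\setminus\{x\}$. Put $e'_a=ax'$. This edge is not in $Z$, by the choice of $a$. It is not in $U$ either, by (i), since $j\in S(e'_a)\setminus T$.

Let $R'$ consist of those edges $e'_a$ that are not already in $R$. We check that
\[
(T\cup T',\ U\cup Z,\ R\cup R')
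\]
is admissible. The two edge sets are disjoint by the previous two paragraphs. Condition (i) holds because $|Z|=2|T'|$ and $S(Z)\subset T\cup T'$. For (ii), extend $\varphi$ to $R'$ by setting $\varphi(e'_a)=\psi(e_a)\in S(e'_a)$. The new values lie in $T'$, which is disjoint from $T$, and each is taken at most twice, as the edges $e_a$ are distinct. For (iii), adding $Z$ to $U$ changes the parity at $a\in A$ only if $a$ is incident with exactly one edge of $Z$, and in that case $e'_a\in R\cup R'$. This contradicts the maximality of $|T|$.

So $T=[s]$ and $|U|=2s$. For $a\in A$, let $u(a)$ be the number of edges of $U$ incident with $a$. Either $u(a)$ is even and $u(a)\le\deg_H(a)$, or, by (iii), $u(a)\le\deg_H(a)-1$. In both cases $u(a)\le2\lfloor\deg_H(a)/2\rfloor$. Thus,
\[
2s=\sum_{a\in A}u(a)\le2\sum_{a\in A}\left\lfloor\frac{\deg_H(a)}{2}\right\rfloor,
\]
contrary to the assumption on $s$.
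\end{proof}

\section{Rainbow independent sets in fork-free graphs}\label{sec:fork}

Let $A$ be an independent set in a graph $G=(V,E)$. We denote by $G_A$ the bipartite graph with sides $A$ and $V\setminus A$, formed by the edges of $G$ between these sets.

The next lemma belongs to the method of augmenting graphs, developed by Minty \cite{Minty} and Sbihi \cite{Sbihi} for claw-free graphs and by Alekseev \cite{Alekseev} for fork-free graphs.

\begin{lemma}\label{lem:augment}
Let $G$ be fork-free, and let $A$ and $I$ be independent sets in $G$ with $|I|>|A|$. Then, some subset of $I\setminus A$ is traceable in $G_A$.
\end{lemma}

\begin{proof}
Write $H=G_A$. We have $N_H(I\setminus A)\subset A\setminus I$ and $|A\setminus I|<|I\setminus A|$. So we may choose a minimal set $J\subset I\setminus A$ with $|N_H(J)|<|J|$. Put $B=N_H(J)$ and $r=|B|$. For $x\in J$, minimality gives $r\ge|N_H(J\setminus\{x\})|\ge|J|-1$. Hence $|J|=r+1$.

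The graph $G[J\cup B]$ is fork-free and bipartite, with sides $J$ and $B$. One of its components has more vertices in $J$ than in $B$. By minimality this component contains all of $J$, so $G[J\cup B]$ is connected.

If $G[J\cup B]$ has maximum degree at most $2$, then, since $|J|=|B|+1$, it is a path with both ends in $J$. Otherwise $r\ge2$, and by Lemma~\ref{lem:alekseev} the non-adjacent pairs between $J$ and $B$ form a matching. We can therefore write $B=\{b_1,\ldots,b_r\}$ and $J=\{x_0,\ldots,x_r\}$ so that each $b_j$ is adjacent to all of $J$ except possibly $x_{j+1}$, where $x_{r+1}=x_0$. As $r\ge2$, the vertex $x_{j+1}$ differs from $x_{j-1}$ and $x_j$. So $x_0,b_1,x_1,\ldots,b_r,x_r$ is a path.
\end{proof}

We now prove the upper bound in Theorem~\ref{thm:main}. The inductive framework is the one used in \cite[Section~6]{KL}, with Proposition~\ref{prop:paths} taking the place of the colorful Helly theorem.

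\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $k=\lfloor\Delta/2\rfloor$, so that $\lceil\frac{\Delta+1}{2}\rceil=k+1$. We use induction on $n$, the case $n=1$ being clear. Let $n\ge2$ and $t=(k+1)(n-1)+1$, and let $I_1,\ldots,I_t$ be independent sets of size $n$ in $G$.

Applying the induction hypothesis to subsets of size $n-1$ of the $I_i$, we find a rainbow independent set $A$ of size $n-1$. Let $s=t-(n-1)=k(n-1)+1$. After renumbering, $A$ is rainbow for $(I_{s+1},\ldots,I_t)$.

Put $H=G_A$. By Lemma~\ref{lem:augment}, for each $i\in[s]$ there is a set $J_i\subset I_i\setminus A$ that is traceable in $H$. Since
\[
\sum_{a\in A}\left\lfloor\frac{\deg_H(a)}{2}\right\rfloor\le k(n-1)<s,
\]
Proposition~\ref{prop:paths} shows that some $J_i$ is rainbow for $(J_1,\ldots,J_s)$, and hence for $(I_1,\ldots,I_s)$. The set $(A\setminus N_H(J_i))\cup J_i$ is then independent and rainbow for $(I_1,\ldots,I_t)$. Its size is $|A|+1=n$.
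\end{proof}

\begin{remark}
Theorem~\ref{thm:KL} was deduced from the inequality
\begin{equation}\label{eq:link}
C(\lk(I_n(G),A))\le\left\lfloor\frac{(n-1)\Delta}{2}\right\rfloor,
\end{equation}
proved in \cite{KL} for claw-free $G\in\mathcal D(\Delta)$ and independent sets $A$ of size $n-1$. One cannot obtain Theorem~\ref{thm:main} by lowering the right-hand side to $(n-1)\lfloor\Delta/2\rfloor$. Let $G$ consist of two triangles $axy$ and $a'x'y'$, the edges $xx'$ and $yy'$, and a path $aza'$. This graph is claw-free, has maximum degree $3$, and its only independent triples are $\{z,x,y'\}$ and $\{z,x',y\}$. The link of $\{a,a'\}$ in $I_3(G)$ is the simplex on $\{x,y,x',y'\}$ together with a cone over a $4$-cycle in it. It has non-zero homology in dimension $2$, so it is not $2$-collapsible \cite{Wegner}.
\end{remark}

\section{Lower bounds}\label{sec:lower}

All our lower bounds come from the following observation.

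\begin{lemma}\label{lem:criterion}
Let $P_1,\ldots,P_k$ be pairwise disjoint sets of $p$ vertices in a graph $G$. Assume that:
\begin{enumerate}[label=(\alph*)]
\item Every independent set of size $n$ contains one of the sets $P_i$.
\item For each $i$, some independent set $I_i$ of size $n$ is disjoint from all $P_j$ with $j\ne i$.
\end{enumerate}
Then, $f_G(n)>k(p-1)$.
\end{lemma}

\begin{proof}
Consider the family made of $p-1$ copies of each $I_i$. Only $p-1$ of its members meet $P_i$, so no rainbow set contains $P_i$. By (a), there is no rainbow independent set of size $n$.
\end{proof}

To pass from special values of $n$ to all values, we will add isolated vertices.

\begin{lemma}\label{lem:pad}
If $G'$ is obtained from $G$ by adding an isolated vertex, then $f_{G'}(n+1)\ge f_G(n)$.
\end{lemma}

\begin{proof}
Take a family of independent sets of size $n$ in $G$ with no rainbow independent set of size $n$, and add the new vertex to each member. A rainbow independent set of size $n+1$ for the new family would have at least $n$ vertices in $G$, which is impossible.
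\end{proof}

\subsection{Extremal examples}

Let $m\ge1$ and $L\ge2$. The \emph{ring} $\Gamma(m,L)$ is the graph on $\mathbb Z_{mL}$ in which two distinct vertices are adjacent if their cyclic distance is less than $m$. These graphs were used in \cite{ABKK} to prove the lower bound in \eqref{eq:known}. For $0\le j<L$ and $0\le v<m$, we say that the vertex $jm+v$ lies in \emph{block} $j$ and has \emph{value} $v$.

Every block is a clique. The neighborhood of every vertex is the union of two cliques of size $m-1$, so the ring is claw-free and $2(m-1)$-regular. In an independent set of size $L$, the $L$ cyclic gaps are at least $m$ and add up to $mL$, so they all equal $m$. We record this as follows.

\begin{lemma}\label{lem:ring}
The independent sets of size $L$ in $\Gamma(m,L)$ are exactly the $m$ sets consisting of all vertices of a given value.
\end{lemma}

Let $m=\lceil\frac{\Delta+1}{2}\rceil$ and $n\ge2$. The graph $G=\Gamma(m,n)$ is claw-free and belongs to $\mathcal D(\Delta)$. By Lemmas~\ref{lem:criterion} and~\ref{lem:ring}, $f_G(n)\ge m(n-1)+1$. The case $n=1$ is trivial, so the proof of Theorem~\ref{thm:main} is complete.

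\subsection{A counterexample to Conjecture~\ref{conj:abkk}}\label{sec:counter}

We take many cliques of size $\Delta$ and divide them into $m$ groups. Each of their vertices has a single neighbor outside its clique, lying in a ring. The rings force every largest independent set to make the same choice in all cliques of one of the groups. Since the rings are shared by all the groups, they add little to the independence number. The rings are coordinated by triangles, which act as the clause gadgets in the standard reduction of satisfiability to the independent set problem (see \cite{GJ}).

Fix $\Delta\ge11$. Let $m$ be an integer nearest to $(\Delta+2)/4$, and let $d=\Delta-2(m-1)$. Then $m\ge3$, and
\begin{equation}\label{eq:md}
md=\frac{(\Delta+2)^2}{8}-2\left(m-\frac{\Delta+2}{4}\right)^2\ge\frac{\Delta(\Delta+4)}{8}.
\end{equation}
In particular, $d\ge1$. We identify the values in a ring $\Gamma(m,\cdot)$ with $\mathbb Z_m$.

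A \emph{test} is a tuple $(i,i',g,h,h')$, where $1\le i<i'\le\Delta-1$, $g\in\mathbb Z_m$ and $h,h'\in\mathbb Z_m\setminus\{g\}$. Let $\tau$ be the number of tests. It depends only on $\Delta$.

Let $L\ge1$ and $p=dL$. To define the graph $G_L$, start with the disjoint union of the following graphs:
\begin{itemize}
\item For each $g\in\mathbb Z_m$ and $j\in[p]$, a clique $K_{g,j}=\{y_{g,j,i}:\,0\le i\le\Delta-1\}$.
\item Rings $\Gamma_0,\ldots,\Gamma_{\Delta-1}$, each a copy of $\Gamma(m,L+\tau)$. In each ring, $L$ blocks are called \emph{main} blocks, and the other $\tau$ blocks are assigned bijectively to the tests.
\item A triangle for each test.
\end{itemize}
Put $P_{g,i}=\{y_{g,j,i}:\,j\in[p]\}$, and add the following edges:
\begin{itemize}
\item For each $g\in\mathbb Z_m$ and $0\le i\le\Delta-1$, split $P_{g,i}$ into $L$ parts of size $d$, one for each main block of $\Gamma_i$. Join all vertices of each part to the vertex of value $g$ in its block.
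\item For each test $(i,i',g,h,h')$, consider the blocks assigned to it in $\Gamma_0$, $\Gamma_i$ and $\Gamma_{i'}$, and take in them the vertices of values $g$, $h$ and $h'$, respectively. Join these three vertices to the triangle of the test by a matching.
\end{itemize}

Each vertex $y_{g,j,i}$ has degree $\Delta$, each ring vertex has degree at most $2(m-1)+d=\Delta$, and each triangle vertex has degree $3$. So $G_L\in\mathcal D(\Delta)$. The cliques $K_{g,j}$, the blocks and the triangles partition the vertex set into
\[
n_L=mp+\Delta(L+\tau)+\tau=(md+\Delta)L+(\Delta+1)\tau
\]
cliques.

\begin{proposition}\label{prop:counter}
$f_{G_L}(n_L)>m(\Delta-1)(dL-1)$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:criterion} to the $m(\Delta-1)$ sets $P_{g,i}$ with $i\ge1$.

Let $I$ be an independent set of size $n_L$. It has one vertex in each clique of the partition. By Lemma~\ref{lem:ring}, it meets each ring $\Gamma_i$ in the set of all vertices of some value $v_i$. Let $g=v_0$.

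There is at most one index $i\ge1$ with $v_i\ne g$. Indeed, if $i<i'$ were two such indices, then every vertex in the triangle of the test $(i,i',g,v_i,v_{i'})$ would have a neighbor in $I$, and $I$ would miss this triangle.

If $v_i=g$, then every vertex of $P_{g,i}$ has a neighbor in $I$, so $I\cap P_{g,i}=\emptyset$. But $I$ meets each of the cliques $K_{g,1},\ldots,K_{g,p}$. Hence there is exactly one index $i\ge1$ with $v_i\ne g$, and $P_{g,i}\subset I$ for this index. This proves (a).

For (b), fix $g\in\mathbb Z_m$ and $i\ge1$. Choose all vertices of value $g+1$ in $\Gamma_i$, and all vertices of value $g$ in the other rings. Add the set $P_{g,i}$ and the sets $P_{h,0}$ for all $h\ne g$. The ring neighbors of $P_{g,i}$ have value $g$ in $\Gamma_i$, and those of $P_{h,0}$ have value $h$ in $\Gamma_0$, so none of them was chosen. Only one ring has a chosen value different from that of $\Gamma_0$. Therefore, each triangle contains a vertex whose ring neighbor was not chosen, and we add one such vertex from each triangle. The result is an independent set of size $n_L$ that avoids all $P_{g',i'}$ with $i'\ge1$ and $(g',i')\ne(g,i)$.
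\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
By choosing $c_\Delta$ large enough, we may assume that $n\ge n_1$. Let $L$ be the largest integer with $n_L\le n$. Then
\[
L>\frac{n-(\Delta+1)\tau}{md+\Delta}-1.
\]
By Proposition~\ref{prop:counter} and Lemma~\ref{lem:pad},
\[
f_{\mathcal D(\Delta)}(n)>m(\Delta-1)(dL-1)\ge(\Delta-1)\frac{md}{md+\Delta}\,n-c_\Delta
\]
for a suitable constant $c_\Delta$. Finally, \eqref{eq:md} gives $\frac{md}{md+\Delta}\ge\frac{\Delta+4}{\Delta+12}$.
\end{proof}

For example, if $\Delta=11$ then $m=3$ and $d=7$. The construction gives $210L-30$ independent sets of size $32L+O(1)$ with no rainbow independent set of that size, whereas Conjecture~\ref{conj:abkk} predicts that $192L+O(1)$ sets suffice.

Kim and Lew proved that $C(I_n(G))\le\Delta(n-1)$ for all $G\in\mathcal D(\Delta)$ \cite[Thm.~1.6]{KL}. They also conjectured that \eqref{eq:link} holds without the claw-free assumption \cite[Conj.~8.1]{KL}. The first bound turns out to be nearly optimal, and the conjecture is false:

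\begin{corollary}\label{cor:collapse}
Let $\Delta\ge11$. For all sufficiently large $n$, there is a graph $G\in\mathcal D(\Delta)$ with $C(I_n(G))\ge(\Delta-9)n$. Moreover, \eqref{eq:link} fails for some $G\in\mathcal D(\Delta)$, some $n$ and some independent set $A$ of size $n-1$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm:counter} and \eqref{eq:helly}, since $\gamma_\Delta>\Delta-9$. If \eqref{eq:link} held throughout $\mathcal D(\Delta)$, then so would the bound of Theorem~\ref{thm:KL}, as observed in \cite[Section~8]{KL}. This contradicts Theorem~\ref{thm:counter}, since $\gamma_\Delta>\frac\Delta2+1$.
\end{proof}

\subsection{$K_{1,4}$-free graphs}

The graphs $G_L$ contain large induced stars. To avoid them, we label the vertices of each clique by pairs of digits, and use just two rings, one for each digit.

\begin{proposition}\label{prop:star}
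Let $\Delta,m,p\ge1$ and $b=\lceil\sqrt\Delta\,\rceil$, and assume that $3mb\le\Delta$. Then, there is a $K_{1,4}$-free graph $G\in\mathcal D(\Delta)$ with
\[
f_G\big((m+2)p+2\big)>m(p-1)(\Delta-2mb).
\]
\end{proposition}

\begin{proof}
Let $s=\Delta-2mb$. Since $1\le s\le b^2$, we can choose a set $\Sigma\subset[b]\times[b]$ of size $s$. For $g\in[m]$ and $j\in[p]$, take a clique
\[
K_{g,j}=\{q_{g,j}\}\cup\{y_{g,j,\sigma}:\,\sigma\in\Sigma\}.
\]
Take also two copies $\Gamma_1,\Gamma_2$ of $\Gamma(mb,p+1)$, with blocks numbered $0,\ldots,p$, and identify their values with the pairs $(g,c)\in[m]\times[b]$. Let $G$ be the disjoint union of these graphs, with the following additional edges:
\begin{itemize}
\item For $i\in\{1,2\}$ and $j\in[p]$, the vertex of value $(g,c)$ in block $j$ of $\Gamma_i$ is joined to $q_{g,j}$, and to all $y_{g,j,\sigma}$ with $\sigma_i\ne c$.
\item The vertex of value $(g,c)$ in block $0$ of $\Gamma_1$ is joined to the vertex of value $(g',c')$ in block $0$ of $\Gamma_2$ whenever $g\ne g'$.
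\end{itemize}

A vertex of $K_{g,j}$ has degree at most $s+2b\le\Delta$. A ring vertex has degree at most $2(mb-1)+s+1\le\Delta$ if it lies outside block $0$, and at most $3mb\le\Delta$ if it lies in block $0$. So $G\in\mathcal D(\Delta)$.

The neighbors of a vertex of $K_{g,j}$ lie in $K_{g,j}$ and in block $j$ of the two rings. The neighbors of a ring vertex lie in two cliques of its own ring and in one further clique. Thus every neighborhood is covered by three cliques, and $G$ is $K_{1,4}$-free.

The cliques $K_{g,j}$ and the blocks partition the vertex set into $n=(m+2)p+2$ cliques. We apply Lemma~\ref{lem:criterion} to the $ms$ sets $P_{g,\sigma}=\{y_{g,j,\sigma}:\,j\in[p]\}$.

Let $I$ be an independent set of size $n$. By Lemma~\ref{lem:ring}, it contains all vertices of some value $(g_i,c_i)$ in $\Gamma_i$, for $i=1,2$. The edges between the two blocks numbered $0$ force $g_1=g_2$. Call this common value $g$. A vertex of $K_{g,j}$ with no neighbor among these ring vertices must be $y_{g,j,\sigma}$ with $\sigma=(c_1,c_2)$. Since $I$ meets every $K_{g,j}$, we get $\sigma\in\Sigma$ and $P_{g,\sigma}\subset I$. This proves (a).

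For (b), fix $g\in[m]$ and $\sigma\in\Sigma$. Take the vertices of value $(g,\sigma_i)$ in $\Gamma_i$ for $i=1,2$, the set $P_{g,\sigma}$, and all $q_{h,j}$ with $h\ne g$. They form an independent set of size $n$ that avoids every other set $P_{g',\sigma'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Let $m=\lfloor\min\{n^{1/2},\Delta^{1/4}\}\rfloor$. Then $1/m\le2n^{-1/2}+2\Delta^{-1/4}$, so it is enough to find $G$ with $f_G(n)\ge(1-9/m)\Delta n$. We may assume that $m\ge9$.

Let $b=\lceil\sqrt\Delta\,\rceil$. Since $m^2\le\sqrt\Delta$, we have $mb\le2m\sqrt\Delta\le2\Delta/m$. Hence $3mb\le\Delta$ and $\Delta-2mb\ge(1-4/m)\Delta$. Let $p=\lfloor\frac{n-2}{m+2}\rfloor\ge1$. Since $m^2\le n$,
\[
m(p-1)\ge\frac{m}{m+2}(n-2m-5)\ge\left(1-\frac2m\right)\left(1-\frac3m\right)n.
\]
Take the graph from Proposition~\ref{prop:star} and add $n-(m+2)p-2$ isolated vertices. The resulting graph $G$ is $K_{1,4}$-free and lies in $\mathcal D(\Delta)$. By Lemma~\ref{lem:pad},
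\[
f_G(n)\ge\left(1-\frac2m\right)\left(1-\frac3m\right)\left(1-\frac4m\right)\Delta n\ge\left(1-\frac9m\right)\Delta n.
\qedhere
\]
\end{proof}

\begin{remark}
Taking $m=5$ and $p=4$ in Proposition~\ref{prop:star} gives $f_G(30)\geq 15\Delta-O(\sqrt\Delta)$, while the conjectured value is $\frac{29}{2}\Delta+O(1)$. So, for large $\Delta$, Conjecture~\ref{conj:abkk} already fails at $n=30$.
\end{remark}

\section{Open problems}\label{sec:open}

Conjecture~\ref{conj:abkk} holds when $\Delta\le2$ or $n\le3$ \cite{ABKK}. We have seen that it fails for each $\Delta\ge11$ when $n$ is large, and for $n=30$ when $\Delta$ is large. We made no attempt to optimize these thresholds.

\begin{problem}
For which $\Delta\in\{3,\ldots,10\}$ does Conjecture~\ref{conj:abkk} hold for all $n$? What is the smallest $n$ for which it fails for some $\Delta$?
\end{problem}

Let $c(\Delta)=\limsup_{n\to\infty}f_{\mathcal D(\Delta)}(n)/n$. By \eqref{eq:known} and Theorem~\ref{thm:counter}, we have $0\le\Delta-c(\Delta)<9$ for all $\Delta\ge11$.

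\begin{problem}
Does $\Delta-c(\Delta)$ converge as $\Delta\to\infty$? If so, what is its limit?
\end{problem}

Finally, the bound of Theorem~\ref{thm:main} survives when an edge of the forbidden claw is subdivided, but not when a leaf is added at its center.

\begin{problem}
Characterize the graphs $F$ such that Theorem~\ref{thm:main} remains true, for all $\Delta$ and $n$, with ``fork-free'' replaced by ``$F$-free''.
\end{problem}

\end{document}
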